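\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Mosco convergence for singular K\"ahler metrics]{Mosco convergence of Dirichlet forms for singular K\"ahler metrics under convergence in capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

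\begin{document}

\begin{abstract}
We study the Laplace operators of singular K\"ahler metrics on a compact K\"ahler manifold.
Every closed positive $(1,1)$-current of positive non-pluripolar volume carries a canonical Dirichlet form. We prove that these forms converge in the sense of Mosco whenever the potentials converge in capacity without loss of mass, which is the standard condition for convergence of the Monge--Amp\`ere measures.
No bound on the curvature, the entropy or the potentials is needed, and the Riemannian distances need not converge to the expected limit.
The proof rests on a linearisation of the complex Monge--Amp\`ere equation that holds at every such current with a universal error term.
We also show that the heat flow is H\"older continuous for the $d_1$ distance on K\"ahler potentials.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the heat equation of a degenerating K\"ahler metric.
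On a compact connected K\"ahler manifold $X$ of dimension $n$, a K\"ahler form $\omega$ determines the equation
\begin{equation}\label{eq:heat}
 \partial_t f=\Delta_\omega f,\qquad
 \Delta_\omega f:=\frac{n\,dd^cf\wedge\omega^{n-1}}{\omega^n}.
\end{equation}
The operator $\Delta_\omega$ is the linearisation of the complex Monge--Amp\`ere operator $u\mapsto(\omega+dd^cu)^n/\omega^n$.
For the nonlinear operator there is a very general weak theory, which goes back to Bedford and Taylor \cite{BT}. The product $\omega^n$ makes sense for every closed positive current \cite{BEGZ}, and it is continuous when the potentials converge in capacity and no mass is lost \cite{Xing,DDL}.

Much less is known about the linear operator. Guo, Phong, Song and Sturm \cite{GPSS} developed a spectral theory for currents that have bounded potentials, are smooth on a Zariski open set, and have volume density in $L(\log L)^p$ for some $p>n$. Tian and Zheng \cite{TZ} recently proved that the inverse operator is stable under uniformly small changes of a smooth potential, provided that the volume forms are bounded below.
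This leaves a basic question which, to our knowledge, has been open.
\begin{quote}
\emph{Does the heat flow \eqref{eq:heat} extend to all the currents covered by pluripotential theory, and is it continuous under the same hypothesis as the Monge--Amp\`ere operator?}
\end{quote}
In particular, can two smooth approximations of one singular metric produce different limiting heat flows?

Here we show that the extension exists and is continuous, so that the limit never depends on the approximation.
We pass to the limit in the Dirichlet forms, in the sense of Mosco \cite{Mosco,KS}.
The difficulty is that the coefficients $\omega^{n-1}$ converge only weakly and have no ellipticity. For general operators in divergence form this leads to a homogenised limit, which differs from the weak limit of the coefficients.
We rule this out by replacing the linear resolvent equation with a Monge--Amp\`ere equation, whose solutions are compact because they come from plurisubharmonic functions. The replacement has a quadratic error that does not depend on the metric.

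The distance functions behave differently. Let $\varrho>0$ be a smooth nonconstant function of mean one on the flat torus $(\mathbb C/\mathbb Z[i],\theta)$, and let $\omega_j=\varrho(jz)\theta$. The potentials tend to zero uniformly, so the heat flows converge to the flat one. But the length of a segment of irrational slope is multiplied in the limit by the mean of $\sqrt\varrho$, which is less than one.

\medskip\noindent
\textbf{Organisation of the paper}.
Section \ref{sec:forms} attaches a Dirichlet form to a closed positive current.
Section \ref{sec:results} states the main result (Theorem \ref{thm:main}), the linearisation theorem on which it depends (Theorem \ref{thm:lin}) and a quantitative estimate (Theorem \ref{thm:holder}), and compares them with earlier work.
The three theorems are proved in Sections \ref{sec:main}, \ref{sec:lin} and \ref{sec:holder} respectively.

\section{Laplace operators of closed positive currents}\label{sec:forms}

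We set $dd^c=i\partial\bar\partial$. Test functions are real, and all products of positive currents are the non-pluripolar products of \cite{BEGZ}.

\subsection{The Dirichlet form}

Let $\cP$ be the set of closed positive $(1,1)$-currents $\omega$ on $X$ with $V_\omega:=\int_X\omega^n>0$. For $\omega\in\cP$ put
\[
 \mu_\omega:=V_\omega^{-1}\omega^n,\qquad T_\omega:=nV_\omega^{-1}\omega^{n-1}.
\]
The current $T_\omega$ is closed and positive, and neither $\mu_\omega$ nor $T_\omega$ charges pluripolar sets. For $f,h\in C^\infty(X)$ let
\[
 D_\omega(f,h):=\int_X df\wedge d^ch\wedge T_\omega=-\int_X f\,dd^ch\wedge T_\omega,
 \qquad D_\omega(f):=D_\omega(f,f).
\]
This form need not be closable in $L^2(\mu_\omega)$, so we take its relaxation.

\begin{definition}[Dirichlet form of a current]
For $f\in L^2(\mu_\omega)$ we set
\[
 \bQ_\omega(f):=\inf\Big\{\liminf_{k\to\infty}D_\omega(f_k)\ :\
 f_k\in C^\infty(X),\ f_k\to f\text{ in }L^2(\mu_\omega)\Big\}.
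\]
\end{definition}

Let $\bH$ be the Hilbert space obtained by completing $C^\infty(X)$, modulo null vectors, for the scalar product $D_\omega(f,h)+\int fh\dd\mu_\omega$. The identity extends to a contraction $\iota:\bH\to L^2(\mu_\omega)$ with dense range. It need not be injective.

\begin{lemma}\label{lem:markov}
$\bQ_\omega$ is a regular Dirichlet form on $L^2(\supp\mu_\omega,\mu_\omega)$. Its generator $\Delta_\omega$ satisfies
\[
 R_\omega:=(1-\Delta_\omega)^{-1}=\iota\iota^*,\qquad
 R_\omega1=1,\qquad \int R_\omega g\dd\mu_\omega=\int g\dd\mu_\omega .
\]
If $a\le g\le b$, then $\iota^*g$ is a limit in $\bH$ of smooth functions with values in $[a,b]$. In particular $a\le R_\omega g\le b$.
\end{lemma}

\begin{proof}
Weak compactness in $\bH$ gives $\bQ_\omega(f)+\|f\|_2^2=\min\{\|F\|_\bH^2:\iota F=f\}$, with $\min\emptyset=\infty$.
Hence $\bQ_\omega$ is a closed quadratic form, smooth functions are dense in its domain, and $R_\omega=\iota\iota^*$. The two other identities follow from $D_\omega(1,\cdot)=0$ and symmetry.

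Let $\pi$ be the nearest point projection of $\mathbb R$ onto $[a,b]$. Choose smooth maps $\tau_k:\mathbb R\to[a,b]$ with $|\tau_k'|\le1$ that converge uniformly to $\pi$. Since $D_\omega(\tau_k\circ f)\le D_\omega(f)$ for smooth $f$, the form $\bQ_\omega$ is Markovian.
Finally, for smooth $f$ we have
\[
 \|f-\iota^*g\|_\bH^2=D_\omega(f)+\|f-g\|_2^2+\text{const}.
\]
If $f_k\to\iota^*g$ in $\bH$, then $|\pi\circ f_k-g|\le|f_k-g|$ shows that $\tau_k\circ f_k\to\iota^*g$ as well.
\end{proof}

By \cite{FOT} there is an associated $\mu_\omega$-symmetric Markov process, which we call the Brownian motion of $\omega$.

\begin{remark}
For a K\"ahler form, $\Delta_\omega$ is the operator in \eqref{eq:heat}.
If $\omega$ dominates a K\"ahler form, then $|dd^ch\wedge T_\omega|\le C_h\mu_\omega$ for smooth $h$, so $D_\omega$ is closable and $\bQ_\omega$ is its closure.
Relaxation cannot be avoided in general. If $\omega$ is arc length on a circle in $\mathbb P^1$, then $\bQ_\omega$ is a multiple of the squared $H^{1/2}$ seminorm on that circle.
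\end{remark}

\subsection{The nonlinear resolvent equation}

Write $\omega=\theta+dd^c\vp$, where $\theta$ is smooth and closed and $\vp$ is $\theta$-plurisubharmonic ($\theta$-psh). For a bounded Borel function $g$ we consider the equation
\begin{equation}\label{eq:MA}
 (\theta+dd^c\psi)^n=e^{u-g}\,\omega^n,\qquad
 \psi\text{ is $\theta$-psh},\quad u:=\psi-\vp\text{ is bounded}.
\end{equation}
The function $u$ is defined outside a pluripolar set, and we refer to it as the solution. For $g=0$ the solution is $u=0$, and the formal linearisation at this point is $(1-\Delta_\omega)u=g$.

A bounded difference $u$ of two quasi-psh functions is called an \emph{$\omega$-subsolution with datum $g$} if
\begin{equation}\label{eq:sub}
 \int_X uf\dd\mu_\omega-\int_Xu\,dd^cf\wedge T_\omega\le\int_X gf\dd\mu_\omega
 \qquad\text{for all }0\le f\in C^\infty(X).
\end{equation}

\section{Statement of the results}\label{sec:results}

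\subsection{Mosco convergence of the Dirichlet forms}

We first specify how the currents converge. Capacity always means the Monge--Amp\`ere capacity of a K\"ahler form.

\begin{definition}[Convergence of currents]\label{def:conv}
Let $\omega_j,\omega\in\cP$. We write $\omega_j\to\omega$ if there are decompositions $\omega_j=\theta_j+dd^c\vp_j$ and $\omega=\theta+dd^c\vp$, and a K\"ahler form $\beta$ with $\beta\ge2\theta_j$ for all $j$, such that $\theta_j\to\theta$ uniformly, $\vp_j\to\vp$ in capacity, and
\begin{equation}\tag{m}\label{eq:mass}
 \int_X(\beta+dd^c\vp_j)^n\to\int_X(\beta+dd^c\vp)^n .
\end{equation}
\end{definition}

\begin{remark}\label{rem:mass}
Condition \eqref{eq:mass} is automatic for currents of full mass in nef and big classes, and in particular in K\"ahler classes. Indeed, all the integrals then equal $\int_X\beta^n$ by \cite[Theorem 1.1]{DDL1}.
\end{remark}

We abbreviate $\mu_j=\mu_{\omega_j}$, $\mu=\mu_\omega$, and similarly for the other objects. If $\omega_j\to\omega$, then $\mu_j\to\mu$ weakly (Lemma \ref{lem:weak}). Following \cite{KS}, we say that $f_j\in L^2(\mu_j)$ converges to $f\in L^2(\mu)$ \emph{weakly} if the norms are bounded and $f_j\mu_j\to f\mu$ weakly. It converges \emph{strongly} if
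\[
 \inf_{h\in C(X)}\Big(\|f-h\|_{L^2(\mu)}+\limsup_{j\to\infty}\|f_j-h\|_{L^2(\mu_j)}\Big)=0 .
\]

\begin{theorem}[Mosco convergence]\label{thm:main}
Suppose that $\omega_j\to\omega$ in $\cP$. Then:
\begin{enumerate}[(i)]
\item If $f_j\to f$ strongly and $\lambda,t>0$, then, strongly,
\[
 (\lambda-\Delta_j)^{-1}f_j\to(\lambda-\Delta)^{-1}f
 \quad\text{and}\quad e^{t\Delta_j}f_j\to e^{t\Delta}f .
\]
\item If $f_j\to f$ weakly, then $\liminf_j\bQ_j(f_j)\ge\bQ(f)$. Every $f\in L^2(\mu)$ is the strong limit of a sequence with $\limsup_j\bQ_j(f_j)\le\bQ(f)$.
\item The stationary Brownian motions of $\omega_j$ converge to that of $\omega$ in finite-dimensional distributions.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
\begin{enumerate}[(i)]
\item Every current of full mass in a nef and big class is a limit of K\"ahler forms in the sense of Definition \ref{def:conv}. On these currents, $\omega\mapsto\Delta_\omega$ is therefore the only extension of \eqref{eq:heat} that satisfies Theorem \ref{thm:main}.
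\item Let $\omega_j$ be K\"ahler forms in a fixed class that converge to $\omega$ weakly as currents. If their volume densities are bounded in $L\log L$, then the conclusions of Theorem \ref{thm:main} hold.
\end{enumerate}
\end{corollary}

Convergence in capacity cannot be replaced by $L^1$ convergence, even for uniformly bounded potentials in dimension one. The following example uses the critical scaling of \cite{CM}.

\begin{example}
On $\mathbb C/\mathbb Z[i]$ with $\theta=dx\wedge dy$ we have $D(f)=\frac12\int|\nabla f|^2$. For $j\ge2$ let $\omega_j$ be the uniform probability measure on the $j^2$ discs of radius $r_j=e^{-j^2}$ centred at the points of $j^{-1}\mathbb Z[i]$.
Then $\omega_j=\theta+dd^c\vp_j$ with $\vp_j(z)=j^{-2}G_j(jz)$, where $G_j$ is the Green potential of one disc of radius $jr_j$. Since $\|G_j\|_\infty=O(j^2)$ and $\|G_j\|_{L^1}=O(1)$, the $\vp_j$ are uniformly bounded and tend to $0$ in $L^1$.

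Let $\chi_j$ equal $1$ on the discs, vanish outside the concentric discs of radius $1/(2j)$, and be harmonic in between. Then $\chi_j\to0$ in $L^2$ and $D(\chi_j)\to\pi$. For $f=\cos2\pi x$ we have $f\chi_j=f$ on $\supp\mu_j$. Thus
\[
 \limsup_j\bQ_j(f)\le\limsup_jD(f\chi_j)\le\pi<\pi^2=\bQ_\theta(f).
\]
\end{example}

\subsection{Linearisation of the Monge--Amp\`ere equation}

The main ingredient is the following result, which shows that $\Delta_\omega$ really is the linearised operator at every singular metric.

\begin{theorem}[Linearisation]\label{thm:lin}
Let $\omega\in\cP$ and let $g$ be a bounded Borel function.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:MA} has a unique solution $u$. It satisfies $\inf g\le u\le\sup g$ and is an $\omega$-subsolution with datum $g$.
\item Every $\omega$-subsolution with datum $g$ is at most $R_\omega g$, $\mu_\omega$-almost everywhere.
\item The solution satisfies
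\[
 \|R_\omega g-u\|_{L^1(\mu_\omega)}=\int_X(g-u)\dd\mu_\omega\le\tfrac12(\osc g)^2e^{\osc g}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Differentiability]
Let $\theta$ represent a big class and let $\nu\neq0$ be any finite measure that does not charge pluripolar sets. Let $\psi(g)$ be the full mass solution of $(\theta+dd^c\psi)^n=e^{\psi-g}\nu$. Then $\psi(g_0+g)-\psi(g_0)$ solves \eqref{eq:MA} for $\omega=\theta+dd^c\psi(g_0)$.
The measures $\nu$ and $\mu_\omega$ have the same null sets, and $|R_\omega g-u|\le2\|g\|_\infty$. Hence $g\mapsto\psi(g)-\psi(g_0)$ is Fr\'echet differentiable at $g_0$, from bounded Borel functions to $L^p(\nu)$ for every $p<\infty$, and its derivative is $R_\omega$.
\end{remark}

\subsection{A uniform H\"older estimate}

In a fixed K\"ahler class the continuity can be quantified. We write $\cE^1(X,\theta)$ for the finite energy class, which is the completion of the space of K\"ahler potentials for Darvas' distance $d_1$ \cite{Darvas}.

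\begin{theorem}[H\"older continuity]\label{thm:holder}
\begin{enumerate}[(i)]
\item Let $\omega_0$ and $\omega_1=\omega_0+dd^cw$ be K\"ahler forms, and put $\delta:=\int_X|w|\dd(\mu_0+\mu_1)$. There is a diffeomorphism $\Phi$ of $X$ with $\Phi_*\mu_0=\mu_1$ such that, for all bounded $a$ and all $t>0$,
\begin{align}
 \|R_0(a\circ\Phi)-(R_1a)\circ\Phi\|_{L^1(\mu_0)}&\le C\delta^{1/3}\|a\|_\infty,\label{eq:holderR}\\
 \|e^{t\Delta_0}(a\circ\Phi)-(e^{t\Delta_1}a)\circ\Phi\|_{L^1(\mu_0)}&\le C(\delta/t)^{1/7}\|a\|_\infty.\label{eq:holderP}
\end{align}
Here $C$ is a numerical constant, independent of $X$, $n$ and the metrics.
\item Let $\theta$ be K\"ahler, $\vp_0,\vp_1\in\cE^1(X,\theta)$ and $\omega_i=\theta+dd^c\vp_i$. Let $a,b$ be smooth with $|a|,|b|\le1$, $da\wedge d^ca\le\theta$ and $db\wedge d^cb\le\theta$. Then, with $C_n$ depending only on $n$,
\[
 \Big|\int_Xa\,R_0b\dd\mu_0-\int_Xa\,R_1b\dd\mu_1\Big|\le C_n\,d_1(\vp_0,\vp_1)^{1/3}.
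\]
\end{enumerate}
\end{theorem}

We do not know whether these exponents are optimal.

\subsection{Related work}

\subsubsection*{Dirichlet forms of closed positive currents}
The use of the form $\int df\wedge d^cf\wedge T$ in pluripotential theory is due to Fukushima and Okada \cite{FO}. They work with reference measures for which it is closable. The measure $\omega^n$ need not be one of these, and this is why we relax the form.

\subsubsection*{Analysis on singular K\"ahler spaces}
Uniform Green function bounds and Sobolev inequalities under integrability assumptions on the volume form were obtained in \cite{GPS,GPSS,GT}; see \cite{ZZ} for optimal versions. These papers compare a linear equation with an auxiliary Monge--Amp\`ere equation through the arithmetic-geometric mean inequality, and we borrow this device. What we add is that, for \eqref{eq:MA}, conservation of mass turns the one-sided comparison into a two-sided $L^1$ estimate with a quadratic error.
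Under their stronger hypotheses, those works also give discrete spectrum and heat kernel bounds. We make no such claim, and Theorem \ref{thm:main} does not assert convergence of individual eigenvalues.

\subsubsection*{Dependence on the potential}
The first variation of Laplace eigenvalues in a K\"ahler class was computed in \cite{AJK}. On Riemann surfaces, Liu \cite{Liu} compares spectra in terms of the potential and its gradient.
The result closest to ours is \cite[Lemma 2.1]{TZ}. For smooth metrics whose volume ratios are at least $\lambda>0$, it bounds the difference of the inverse linearised operators in $L^2$ by $2\lambda^{-1}\|w\|_\infty$.
Theorem \ref{thm:holder} uses a weaker operator norm. In exchange it needs no bound on the volume forms and only an $L^1$ norm of $w$, so it reaches unbounded potentials.
Differentiability of solutions of the real Monge--Amp\`ere equation with regular data is studied in \cite{GS}.

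\subsection*{Notation}
We write $\theta_\psi=\theta+dd^c\psi$. The symbol $A\lesssim B$ means $A\le CB$ for a numerical constant $C$.

\section{Proof of the main result: the Mosco convergence}\label{sec:main}

In this section we derive Theorem \ref{thm:main} from Theorem \ref{thm:lin}. We first list the results from pluripotential theory used in the paper. We then prove a compactness lemma for bounded perturbations of the potentials, and finally pass to the limit.

\subsection{Tools from pluripotential theory}

\begin{enumerate}[(P1)]
\item Non-pluripolar products are multilinear and local in the plurifine topology. The class of a current in $\cP$ is big. If $S$ and $\omega$ are closed positive $(1,1)$-currents with $S^n\ge F\omega^n$, then $S\wedge\omega^{n-1}\ge F^{1/n}\omega^n$. See \cite[Section 1]{BEGZ} and \cite{Dinew}.

\item Let $\chi_j$ be uniformly bounded quasi-continuous functions that converge in capacity to a bounded quasi-continuous $\chi$. Let $\theta$ represent a big class. If $\theta$-psh functions $\psi_j$ converge to $\psi$ in capacity and $\int\theta_{\psi_j}^n\to\int\theta_\psi^n$, then $\chi_j\theta_{\psi_j}^n\to\chi\theta_\psi^n$ weakly. For uniformly bounded psh functions the same holds locally for all mixed products, with no condition on the masses. Decreasing sequences converge in capacity. See \cite[Proposition 2.2, Theorem 2.6]{DDL} and \cite{Xing}.

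\item Let $\theta_\vp\in\cP$. The relative full mass class $\cE_\vp:=\cE(X,\theta,P_\theta[\vp])$ contains $\vp+\mathbb R$ and every $\theta$-psh function lying between two of its elements. All its elements have the same mass. For $\psi,\psi'\in\cE_\vp$ we have
\[
 \int_{\{\psi<\psi'\}}\theta_{\psi'}^n\le\int_{\{\psi<\psi'\}}\theta_\psi^n,
\]
and $\psi\ge\psi'$ if the right-hand side vanishes. For each finite measure $\nu\ne0$ that does not charge pluripolar sets, there is $\psi\in\cE_\vp$ with $\theta_\psi^n=e^\psi\nu$. See \cite[Chapter 3 and Theorem 5.14]{DDL}.

\item If $\omega=\theta_\vp\in\cP$, $\psi$ is $\theta$-psh, $\psi-\vp$ is bounded and $f$ is smooth, then
\[
 \int_X(\psi-\vp)\,dd^cf\wedge\omega^{n-1}=\int_Xf\,(\theta_\psi\wedge\omega^{n-1}-\omega^n).
\]
See \cite{Xia,Lu} and \cite[Chapter 4]{DDL}.

\item If $\beta$ is K\"ahler, every $\beta$-psh function is a decreasing limit of smooth $\beta$-psh functions \cite{Dem,BK}.
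\end{enumerate}

\subsection{Compactness of bounded perturbations}

Let $\omega_j\to\omega$, with the notation of Definition \ref{def:conv}. The functions $\vp_j$ are $\beta$-psh and converge to $\vp$ in $L^1(X)$. Put $\sigma_j=\beta_{\vp_j}^n$ and $\sigma=\beta_\vp^n$. Since $\beta_{\vp_j}=\omega_j+(\beta-\theta_j)$ and $\beta-\theta_j\ge\beta/2$, multilinearity gives
\begin{equation}\label{eq:dom}
 \omega_j^n+\beta\wedge\omega_j^{n-1}\le2\sigma_j,
\end{equation}
and likewise for $\omega$.
For $k\geq1$ let $\vp_j^k=\max(\vp_j,-k)$ and $\vp^k=\max(\vp,-k)$, and let $\sigma_j^k,\sigma^k$ be their Monge--Amp\`ere measures with respect to $\beta$. Let $\rho_k$ be the continuous function equal to $1$ on $[-\infty,-k]$, equal to $0$ on $[1-k,\infty)$, and affine in between. By \eqref{eq:mass} and (P2),
\begin{equation}\label{eq:tight}
 \lim_{j\to\infty}\int\big(\rho_k(\vp_j)+\rho_k(\vp)\big)\dd\sigma_j
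 =2\int\rho_k(\vp)\dd\sigma=:\varepsilon_k .
\end{equation}
We have $\varepsilon_k\to0$, because $\sigma$ does not charge $\{\vp=-\infty\}$.

\begin{lemma}[Weak convergence]\label{lem:weak}
For every bounded quasi-continuous function $\chi$ we have $\chi\mu_j\to\chi\mu$ and $\chi T_j\to\chi T$ weakly. Moreover $V_j\to V$.
\end{lemma}

\begin{proof}
Let $p\in\{n-1,n\}$ and let $\alpha$ be a smooth $(n-p,n-p)$-form. By multilinearity and locality, on $\{\vp_j>-k\}$ we have
\[
 \omega_j^p=\sum_{q=0}^p\binom pq(\theta_j-\beta)^{p-q}\wedge\beta_{\vp_j^k}^q .
\]
The bounded case of (P2) and the uniform convergence of $\theta_j$ give
\[
 \int(1-\rho_k(\vp_j))\,\chi\,\alpha\wedge\omega_j^p\to\int(1-\rho_k(\vp))\,\chi\,\alpha\wedge\omega^p .
\]
By \eqref{eq:dom} and \eqref{eq:tight}, the remaining parts of the integrals are $O(\varepsilon_k)$ in the limit. Letting $k\to\infty$ we get $\chi\omega_j^p\to\chi\omega^p$. The case $\chi=1$, $p=n$ gives $V_j\to V>0$.
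\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Let $\psi_j$ be $\beta$-psh, and suppose that $u_j:=\psi_j-\vp_j$ satisfies $|u_j|\le1$. Then there are a subsequence and a $\beta$-psh function $\psi$ such that $u:=\psi-\vp$ is quasi-continuous, $|u|\le1$, and
\[
 \int_X|u_j-u|\dd\sigma_j\to0 .
\]
\end{lemma}

\begin{proof}
Along a subsequence, $\psi_j$ converges in $L^1(X)$ to a $\beta$-psh function $\psi$ with $\vp-1\le\psi\le\vp+1$. Outside an open set of arbitrarily small capacity, $\psi$ and $\vp$ are finite and continuous. Hence $u$ is quasi-continuous.

\smallskip\noindent
\textbf{Step 1.} \emph{Bounded potentials.} Fix $k$, and let $v_j\to v$ in $L^1(X)$ be uniformly bounded $\beta$-psh functions. We claim that
\begin{equation}\label{eq:bdd}
 \int|v_j-v|\dd\sigma_j^k\to0 .
\end{equation}
We have $|v_j-v|=2\max(v_j,v)-v_j-v$, and each of the three sequences on the right is $\beta$-psh, bounded, and tends to $v$ in $L^1(X)$. So it suffices to show that $\int v_j\dd\sigma_j^k\to\int v\dd\sigma^k$ for every such sequence. Integration by parts gives
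\[
 \int v_j\dd(\sigma_j^k-\sigma^k)=\sum_{q=0}^{n-1}\int(\vp_j^k-\vp^k)\,
 (\beta_{v_j}-\beta)\wedge\beta_{\vp_j^k}^q\wedge\beta_{\vp^k}^{n-1-q}.
\]
Mixed products of uniformly bounded $\beta$-psh functions are dominated by a fixed multiple of the capacity. Hence the right-hand side tends to zero.

It remains to see that $\int v_j\dd\sigma^k\to\int v\dd\sigma^k$, for which we recall an argument of Cegrell \cite{Ceg}. Let $\tilde v$ be a weak limit point of $(v_j)$ in $L^2(\sigma^k)$. By Mazur's lemma, suitable convex combinations of tails of the sequence converge to $\tilde v$, $\sigma^k$-almost everywhere. These combinations are $\beta$-psh and tend to $v$ in $L^1(X)$, so their pointwise upper limit equals $v$ outside a pluripolar set. Thus $\tilde v=v$ in $L^2(\sigma^k)$, and \eqref{eq:bdd} follows.

\smallskip\noindent
\textbf{Step 2.} \emph{Removal of the truncation.} Put $v_j=\max(\psi_j,-k-1)$ and $v=\max(\psi,-k-1)$. On the set $\{\vp_j>-k\}\cap\{\vp>-k\}$ we have
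\[
 \sigma_j=\sigma_j^k\qquad\text{and}\qquad u_j-u=(v_j-v)-(\vp_j^k-\vp^k).
\]
By \eqref{eq:bdd}, applied to $v_j$ and to $\vp_j^k$, the integral of $|u_j-u|$ over this set tends to zero. On its complement, $|u_j-u|\le2(\rho_k(\vp_j)+\rho_k(\vp))$. Therefore $\limsup_j\int|u_j-u|\dd\sigma_j\le2\varepsilon_k$ for every $k$.
\end{proof}

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{(i)}: Let $g\in C(X)$ with $|g|\le1$. We first show that
\begin{equation}\label{eq:claim}
 \limsup_{j\to\infty}\|R_jg-h\|_{L^1(\mu_j)}\le\|Rg-h\|_{L^1(\mu)}
 \qquad\text{for all }h\in C(X).
\end{equation}
Fix $h$ and pass to a subsequence that realises the upper limit. Fix $s\in(0,1]$ and let $u_j$ solve \eqref{eq:MA} for the current $\omega_j$ and the datum $sg$. By Theorem \ref{thm:lin}, $u_j$ is an $\omega_j$-subsolution with datum $sg$, it satisfies $|u_j|\le s$, and
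\begin{equation}\label{eq:errj}
 \|sR_jg-u_j\|_{L^1(\mu_j)}=\int(sg-u_j)\dd\mu_j\le2e^2s^2\le15s^2 .
\end{equation}
Let $u$ be given by Lemma \ref{lem:compact}, along a further subsequence. By \eqref{eq:dom}, we may replace $u_j$ by $u$ in integrals against $\mu_j$ and $dd^cf\wedge T_j$, at the cost of an error $o(1)$. Lemma \ref{lem:weak} then lets us pass to the limit in \eqref{eq:sub} and in the integral in \eqref{eq:errj}. We find that $u$ is an $\omega$-subsolution with datum $sg$, and that $\int(sg-u)\dd\mu\le15s^2$.

Theorem \ref{thm:lin}(ii) gives $u\le sRg$. Since $R$ preserves integrals,
\[
 \|sRg-u\|_{L^1(\mu)}=\int(sg-u)\dd\mu\le15s^2 .
\]
The same two lemmas give $\|u_j/s-h\|_{L^1(\mu_j)}\to\|u/s-h\|_{L^1(\mu)}$. Together with \eqref{eq:errj}, this proves \eqref{eq:claim} up to an error $30s$. As $s$ is arbitrary, \eqref{eq:claim} holds.

Now choose $h$ with $|h|\le1$ close to $Rg$ in $L^1(\mu)$. Since $|R_jg|\le1$ and $|Rg|\le1$, we deduce from \eqref{eq:claim} that $R_jg\to Rg$ strongly.
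The $R_j$ are contractions, so approximation by continuous functions shows that $R_jf_j\to Rf$ strongly whenever $f_j\to f$ strongly. The same then holds for polynomials in $R_j$. These operators are self-adjoint with spectrum in $[0,1]$, so it holds for $F(R_j)$ with any $F\in C([0,1])$. The choices $F(r)=r/(1+(\lambda-1)r)$ and $F(r)=e^{t-t/r}$ give (i).

\smallskip
\emph{(ii)}: Let $f_j\to f$ weakly. For $\lambda>0$ we have the duality formula
\[
 \bQ_j(f_j)+\lambda\|f_j\|_{L^2(\mu_j)}^2
 =\sup_{g\in C(X)}\int\big(2f_jg-g\,(\lambda-\Delta_j)^{-1}g\big)\dd\mu_j ,
\]
and the same formula holds for $\omega$. By (i), the integral converges for each fixed $g$. Hence
\[
 \liminf_j\bQ_j(f_j)+\lambda\sup_j\|f_j\|^2_{L^2(\mu_j)}\ge\bQ(f),
\]
and we let $\lambda\to0$.
For smooth $f$, Lemma \ref{lem:weak} gives $\bQ_j(f)\le D_j(f)\to D(f)$. A diagonal argument and the definition of $\bQ$ provide the required sequence for general $f$.

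\smallskip
\emph{(iii)}: Multiplication by a continuous function preserves strong convergence. By (i), the integrals
$\int h_0\,e^{t_1\Delta_j}\big(h_1\cdots e^{t_m\Delta_j}h_m\big)\dd\mu_j$
therefore converge to their analogues for $\omega$, for all $h_0,\dots,h_m\in C(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
\emph{(i)}: Let $\omega=\theta_\vp$ and choose a K\"ahler form $\beta\ge4\theta$. For $\varepsilon>0$ the class of $\theta+\varepsilon\beta$ is K\"ahler. By (P5), $\vp$ is a decreasing limit of smooth $(\theta+\varepsilon\beta)$-psh functions, and these are K\"ahler potentials for $\theta+2\varepsilon\beta$. Take a diagonal sequence with $\varepsilon\to0$ and use Remark \ref{rem:mass}.

\emph{(ii)}: Normalise the potentials by $\sup\vp_j=0$. Sets of bounded entropy are compact in the strong topology of $\cE^1$ \cite[Theorem 2.17]{BBEGZ}, and strong convergence implies convergence in capacity \cite{BBEGZ,Darvas}. By Remark \ref{rem:mass}, $\omega_j\to\omega$ in $\cP$.
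\end{proof}

\section{Linearisation at a singular metric}\label{sec:lin}

We now prove Theorem \ref{thm:lin}; nothing from Section \ref{sec:main} is used except (P1)--(P5) and the cutoff functions $\rho_k$. We fix $\omega=\theta_\vp\in\cP$ and drop it from the subscripts. The proof has three steps.
\begin{enumerate}[(Step 1)]
\item We solve \eqref{eq:MA} by truncating $\vp$.
\item We show that a bounded difference of quasi-psh functions lifts to $\bH$, which yields the comparison with the resolvent.
\item We combine the mixed Monge--Amp\`ere inequality with conservation of mass.
\end{enumerate}

\subsection{Solvability}

\begin{proposition}\label{prop:exist}
Equation \eqref{eq:MA} has a unique solution, and $\inf g\le u\le\sup g$.
\end{proposition}

\begin{proof}
We begin with a comparison principle. Let $\nu$ be a positive measure, possibly infinite, that does not charge pluripolar sets. For $\psi,\psi'\in\cE_\vp$ we claim that
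\begin{equation}\label{eq:cp}
 \theta_\psi^n\le e^\psi\nu\quad\text{and}\quad\theta_{\psi'}^n\ge e^{\psi'}\nu
 \qquad\Longrightarrow\qquad\psi'\le\psi .
\end{equation}
Indeed, with $A=\{\psi<\psi'\}$, (P3) gives
\[
 \int_Ae^{\psi'}\dd\nu\le\int_A\theta_{\psi'}^n\le\int_A\theta_\psi^n\le\int_Ae^\psi\dd\nu .
\]
The first integral is finite, so $\nu(A)=0$. Then $\int_A\theta_\psi^n=0$, and (P3) gives $\psi\ge\psi'$.

Put $\nu=e^{-\vp-g}\omega^n$ and $\nu_k=e^{-\max(\vp,-k)-g}\omega^n$. The $\nu_k$ are finite and increase to $\nu$. By (P3) there are $\psi_k\in\cE_\vp$ with $\theta_{\psi_k}^n=e^{\psi_k}\nu_k$. From \eqref{eq:cp} we obtain
\[
 \vp+\inf g\le\psi_{k+1}\le\psi_k .
\]
So $\psi_k$ decreases to some $\psi\in\cE_\vp$. Fix $l$ and put $\chi=1-\rho_l(\vp)$. By (P2), $\chi\theta_{\psi_k}^n\to\chi\theta_\psi^n$ weakly. For $k\ge l$ we have $\chi\theta_{\psi_k}^n=\chi e^{\psi_k}\nu$, which tends to $\chi e^\psi\nu$ by dominated convergence. Since $l$ is arbitrary, $\theta_\psi^n=e^\psi\nu$.

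Finally, \eqref{eq:cp} for the measure $\nu$ gives $\psi\le\vp+\sup g$. It also gives uniqueness, because every solution of \eqref{eq:MA} belongs to $\cE_\vp$.
\end{proof}

\subsection{Comparison with the resolvent}

\begin{lemma}[Lifting to $\bH$]\label{lem:lift}
Let $u$ be a bounded difference of quasi-psh functions. There is $U\in\bH$ with $\iota U=u$ and
\[
 \langle U,f\rangle_\bH=\int uf\dd\mu-\int u\,dd^cf\wedge T
 \qquad\text{for all }f\in C^\infty(X).
\]
\end{lemma}

\begin{proof}
Write $u=p-q$, where $p$ and $q$ are $\beta$-psh for some K\"ahler form $\beta$, and let $|u|\le M$. By (P5) there are smooth $\beta$-psh functions $p_k'\downarrow p$ and $q_k'\downarrow q$.
Let $m$ be a regularised maximum. That is, $m:\mathbb R^2\to\mathbb R$ is smooth, convex and nondecreasing, it commutes with adding a constant to both variables, $\max\le m\le\max+1$, and $m(x,y)=\max(x,y)$ for $|x-y|\ge1$. Set
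\[
 p_k=m(p_k',\,q_k'-M-1),\qquad q_k=m(q_k',\,p_k'-M-1),\qquad u_k=p_k-q_k .
\]
The functions $p_k$ and $q_k$ are smooth and $\beta$-psh. Both lie between $\max(p_k',q_k')-M-1$ and $\max(p_k',q_k')+1$, so $|u_k|\le M+2$. Moreover $u_k\to u$ at every point where $p$ and $q$ are finite. Since $T$ is closed and positive,
\[
 D(u_k)=-\int u_k\,(\beta_{p_k}-\beta_{q_k})\wedge T\le2(M+2)\int\beta\wedge T .
\]
Thus $(u_k)$ is bounded in $\bH$. Let $U$ be a weak limit point. The asserted formula holds with $u_k$ in place of $U$ and $u$. As $\mu$ and $T$ do not charge pluripolar sets, dominated convergence gives the formula in the limit, and also $\iota U=u$.
\end{proof}

\begin{proposition}[Comparison]\label{prop:comp}
If $u$ is an $\omega$-subsolution with datum $g$, then $u\le Rg$ holds $\mu$-almost everywhere.
\end{proposition}

\begin{proof}
Let $U$ be as in Lemma \ref{lem:lift} and let $h\ge0$ be bounded. By Lemma \ref{lem:markov}, there are smooth $f_k\ge0$ with $f_k\to\iota^*h$ in $\bH$. Using \eqref{eq:sub} we find
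\[
 \int uh\dd\mu=\langle U,\iota^*h\rangle_\bH=\lim_k\langle U,f_k\rangle_\bH
 \le\lim_k\int gf_k\dd\mu=\int g\,Rh\dd\mu=\int h\,Rg\dd\mu .\qedhere
\]
\end{proof}

\subsection{The error estimate}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $u=\psi-\vp$ be the solution from Proposition \ref{prop:exist}. By (P1), $\theta_\psi\wedge\omega^{n-1}\ge e^{(u-g)/n}\omega^n$. Hence (P4) gives, for smooth $f\ge0$,
\[
 \int u\,dd^cf\wedge T\ge\int f\,n\big(e^{(u-g)/n}-1\big)\dd\mu\ge\int f\,(u-g)\dd\mu .
\]
This is \eqref{eq:sub}, so (i) holds. Part (ii) is Proposition \ref{prop:comp}.

By (i) and (ii) we have $Rg-u\ge0$. Since $R$ preserves integrals, the $L^1$ norm of $Rg-u$ equals $\int(g-u)\dd\mu$. The potentials $\psi$ and $\vp$ have the same mass by (P3), which means that $\int e^{u-g}\dd\mu=1$. Therefore
\[
 \int(g-u)\dd\mu=\int\big(e^{u-g}-1-(u-g)\big)\dd\mu .
\]
Now use $|u-g|\le\osc g$ and $e^x-1-x\le\frac12x^2e^{|x|}$ to obtain (iii).
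\end{proof}

\section{The uniform H\"older estimate}\label{sec:holder}

To prove Theorem \ref{thm:holder}, we recover the resolvent from a second-order expansion of the Monge--Amp\`ere energy. We then estimate the variation of this energy along the segment from $\omega_0$ to $\omega_1$.

\subsection{Transport along the segment}

For $t\in[0,1]$ put $\omega_t=\omega_0+t\,dd^cw$ and
\[
 \Gamma_t(a,b)=\frac{n\,da\wedge d^cb\wedge\omega_t^{n-1}}{\omega_t^n}.
\]
Then $D_t(a,b)=\int\Gamma_t(a,b)\dd\mu_t$ and $\partial_t\mu_t=(\Delta_tw)\mu_t$. Following Moser \cite{Moser}, let $\Phi_t$ be the flow of the vector field $\xi_t$ defined by $\xi_ta=-\Gamma_t(w,a)$. For smooth $a$, the function $a_t=a\circ\Phi_t^{-1}$ satisfies $\partial_ta_t=\Gamma_t(w,a_t)$. Hence $\int a_t\dd\mu_t$ is constant, that is, $(\Phi_t)_*\mu_0=\mu_t$. We set $\Phi=\Phi_1$.

\begin{lemma}\label{lem:segment}
We have $\int|w|\dd\mu_t\le\delta$ for all $t\in[0,1]$, and $\int_0^1D_t(w)\dd t\le\delta$.
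\end{lemma}

\begin{proof}
For smooth nondecreasing $\tau$,
\[
 \frac{\mathrm d}{\mathrm dt}\int\tau(w)\dd\mu_t=-\int\tau'(w)\,\Gamma_t(w,w)\dd\mu_t\le0 .
\]
By approximation, $\int w_+\dd\mu_t\le\int w_+\dd\mu_0$ and $\int w_-\dd\mu_t\le\int w_-\dd\mu_1$. The choice $\tau(x)=x$ gives $\int_0^1D_t(w)\dd t=\int w\dd(\mu_0-\mu_1)\le\delta$.
\end{proof}

\subsection{Variation of the energy}

\begin{proposition}\label{prop:q}
Let $g$ be smooth with $|g|\le1$. Put $g_t=g\circ\Phi_t^{-1}$ and $q(t)=\int g_t\,R_tg_t\dd\mu_t$. Then $|q(1)-q(0)|\lesssim\delta^{1/3}$.
\end{proposition}

\begin{proof}
Since $0\le q\le1$, we may assume $0<\delta\le1$. For $s\in[0,1]$ let $u=u(t,s)$ solve \eqref{eq:MA} for the form $\omega_t$ and the datum $sg_t$. By the Aubin--Yau theorem \cite{Aubin,Yau} and the implicit function theorem, $u$ is smooth in all variables. Put
\[
 f=sR_tg_t,\qquad v=f-u,\qquad h=e^{u-sg_t}-1,\qquad\nu=(1+h)\mu_t .
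\]

\smallskip\noindent
\textbf{Step 1.} \emph{Bounds on the remainder.} Theorem \ref{thm:lin} gives $|u|,|f|\le s$ and
\begin{equation}\label{eq:rem}
 0\le v\le2s,\qquad\int v\dd\mu_t\lesssim s^2,\qquad|h|\lesssim s,\qquad|h-(u-sg_t)|\lesssim s^2 .
\end{equation}
As $u$ is a smooth subsolution, $(1-\Delta_t)v\ge0$. Consequently
\[
 D_t(v)\le\int v\,(1-\Delta_t)v\dd\mu_t\le2s\int(1-\Delta_t)v\dd\mu_t=2s\int v\dd\mu_t\lesssim s^3 .
\]
Also $D_t(f)\le s\int g_tf\dd\mu_t\le s^2$, and therefore $D_t(u)\lesssim s^2$.

\smallskip\noindent
\textbf{Step 2.} \emph{Derivatives of the energy.} Let $E$ be the Monge--Amp\`ere energy relative to $\omega_0$, whose differential at a potential $\psi$ is the measure $\mu_{\omega_0+dd^c\psi}$. Define
\[
 F(t,s)=E(tw+u)-E(tw),\qquad\text{so that }F(t,0)=0 .
\]
Conservation of mass reads $\int e^{u\circ\Phi_t-sg}\dd\mu_0=1$. Differentiating it in $s$ and in $t$ gives
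\[
 \int\partial_su\dd\nu=\int g_t\dd\nu,\qquad\int\partial_tu\dd\nu=\int\Gamma_t(w,u)\dd\nu .
\]
The differential of $E$ at $tw+u$ is $\nu$. Hence
\begin{equation}\label{eq:dF}
 \partial_sF=\int g_t(1+h)\dd\mu_t,\qquad
 \partial_tF=\int wh\dd\mu_t+\int(1+h)\,\Gamma_t(w,u)\dd\mu_t .
\end{equation}
By \eqref{eq:rem}, $h$ differs from $s(R_tg_t-g_t)$ by $O(s^2)$ in $L^1(\mu_t)$. Integrating the first identity in $s$, we obtain
\begin{equation}\label{eq:Fs}
 F(t,s)=s\int g\dd\mu_0-\frac{s^2}2\int g^2\dd\mu_0+\frac{s^2}2\,q(t)+O(s^3),
\end{equation}
with a numerical constant in the error term.

In the second identity of \eqref{eq:dF} we insert $D_t(w,u)=D_t(w,f)-D_t(w,v)$ and $D_t(w,f)=\int w\,(sg_t-f)\dd\mu_t$. This gives
\[
 \partial_tF=\int w\,(h+sg_t-f)\dd\mu_t-D_t(w,v)+\int h\,\Gamma_t(w,u)\dd\mu_t .
\]
By Step 1 and the Cauchy--Schwarz inequality,
\[
 |\partial_tF|\lesssim s\int|w|\dd\mu_t+s^{3/2}D_t(w)^{1/2}.
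\]

\smallskip\noindent
\textbf{Step 3.} \emph{Choice of $s$.} Lemma \ref{lem:segment} now yields $|F(1,s)-F(0,s)|\lesssim s\delta+s^{3/2}\delta^{1/2}$. Comparing with \eqref{eq:Fs} we get
\[
 |q(1)-q(0)|\lesssim s+\delta/s+(\delta/s)^{1/2},
\]
and we take $s=\delta^{1/3}$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
\emph{(i)}: The operator $Sg=R_0g-\big(R_1(g\circ\Phi^{-1})\big)\circ\Phi$ is bounded and symmetric on $L^2(\mu_0)$. Proposition \ref{prop:q} states that $|\int g\,Sg\dd\mu_0|\lesssim\delta^{1/3}\|g\|_\infty^2$ for smooth $g$. By polarisation and approximation,
\[
 \Big|\int g'\,Sg\dd\mu_0\Big|\lesssim\delta^{1/3}\|g\|_\infty\|g'\|_\infty
\]
for all bounded $g$ and $g'$. This is \eqref{eq:holderR}.

Replacing $\omega_i$ by $\lambda\omega_i$ leaves $\mu_i$ and $\Phi$ unchanged, divides $\Delta_i$ by $\lambda$, and multiplies $\delta$ by $\lambda$. So \eqref{eq:holderR} holds for the operators $(1-\Delta_i/\lambda)^{-1}$, with $(\lambda\delta)^{1/3}$ on the right. These operators are contractions of $L^1$ and of $L^\infty$.
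Take $\lambda=k/t$ with $k\in\mathbb N$, write the difference of their $k$-th powers as a telescoping sum, and use $\sup_{x\ge0}|e^{-x}-(1+x/k)^{-k}|\lesssim1/k$. The left-hand side of \eqref{eq:holderP} is then at most a numerical multiple of
\[
 \big(k(k\delta/t)^{1/3}+1/k\big)\|a\|_\infty .
\]
For $0<\delta\le t$ choose $k=\lceil(t/\delta)^{1/7}\rceil$. In the other cases the bound is trivial.

\smallskip
\emph{(ii)}: Suppose first that $\vp_0$ and $\vp_1$ are smooth K\"ahler potentials, and let $w=\vp_1-\vp_0$. The assumption on $a$ gives $D_t(a)\le n$. By Lemma \ref{lem:segment},
\[
 \int|a\circ\Phi-a|\dd\mu_0\le\int_0^1\!\!\int|\Gamma_t(w,a)|\dd\mu_t\dd t\le(n\delta)^{1/2},
\]
and the same holds for $b$. We write $\int a\,R_1b\dd\mu_1=\int(a\circ\Phi)\,\big((R_1b)\circ\Phi\big)\dd\mu_0$ and apply \eqref{eq:holderR}. This bounds the difference in (ii) by $C\delta^{1/3}+2(n\delta)^{1/2}$.
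That difference is also at most $2$, and $\delta$ is at most a dimensional constant times $d_1(\vp_0,\vp_1)$ by \cite{Darvas}. This proves (ii) for smooth potentials.

A potential in $\cE^1(X,\theta)$ is a decreasing limit of K\"ahler potentials, and these converge both for $d_1$ and in capacity \cite{Darvas}. The general case thus follows from Theorem \ref{thm:main}(i).
\end{proof}

\end{document}
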